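\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\def\sT{\mathsf{T}}
\def\sZ{\mathsf{Z}}
\def\sH{\mathsf{H}}
\def\sX{\mathsf{X}}
\def\eps{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\step}[1]{\smallskip\underline{\textit{Step #1.}}}

\title[The Cost and the Shape of Short Random Trees]{The Cost and the Shape of Short Random Trees\\ under General Attachment Rules}
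\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the lower large deviation rate of the height, up to a constant factor, for a class of growing trees that contains every concave and every nonincreasing attachment rule. A single formula covers all these rules, and for random recursive trees it identifies the prefactor of Chen and Ma as $\exp(e^{-1}\ln^* n)$. We also describe the tree conditioned to be short. It starts with a flat core, its profile is that of a forest of smaller typical trees, and for polynomial sublinear rules its root has polynomially large degree.
\end{abstract}

\maketitle

\section{Introduction}

Fix $f:\{0,1,2,\dots\}\to[0,\infty)$ with $f(0),f(1)>0$. By the degree $d_v$ of a vertex we always mean its number of children. The attachment trees $\{\T_n:n\ge1\}$ with rule $f$ grow as follows:
\begin{itemize}
\item At time $1$ only the root $v_1$ is present.
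\item To pass from $\T_n$ to $\T_{n+1}$, pick a vertex $v$ with probability proportional to $f(d_v)$ and give it a child $v_{n+1}$.
\end{itemize}
The rules $f\equiv1$, $f(k)=k+1$ and $f(k)=(2-k)_+$ give the random recursive tree (RRT), the preferential attachment tree and the binary search tree. Writing $|v|$ for the depth of $v$, we study the height and the profile
\[
H_n=\max_{v\in\T_n}|v|,\qquad X_k(n)=\#\{v\in\T_n:|v|=k\}.
\]
Typically $H_n\sim c_*\ln n$, with $c_*=e$ for the RRT \cite{Dev87,Pit94}. Chen and Ma recently found that an unexplained factor enters the probability that the RRT is much shorter than this.

\begin{theorem*}[{\cite[Theorem 1.1]{CM26}}]
Let $f\equiv1$ and $0<\alpha<1$. Then
\[
-\ln\P(H_n\le\alpha e\ln n)=\omega_\alpha(n)\,n^{1-\alpha}(\ln n)^{-3/(2e)},
\]
where $\omega_\alpha(n)\to\infty$ more slowly than every fixed iterate of the logarithm.
\end{theorem*}

They leave open the order of $\omega_\alpha$, the decay rates for the other two classical trees, and the geometry of the conditioned tree. They also point to the lack of a method that treats different models together. We address these problems in the following form.

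\begin{question}[Cost and Shape]
For a general rule $f$, how small is $\P(H_n\le h)$, and what does $\T_n$ look like on this event?
\end{question}

Put $a=\limsup_k f(k)/k$ and
\[
\psi(\beta)=\ln\sum_{d\ge1}\prod_{i=0}^{d-1}\frac{f(i)}{f(i)+\beta},\qquad\beta>a .
\]
We assume throughout that
\begin{enumerate}
\item[(A1)] there is $C$ such that $f(j)/(j+1)\le Cf(i)/(i+1)$ for all $i\le j$;
\item[(A2)] $\psi(\lambda)=0$ for some $\lambda>a$.
\end{enumerate}
Condition (A2) is automatic when $a=0$. It also holds for nondecreasing concave $f$, since then $f(k)\ge f(0)+ak$ and $e^{\psi(\beta)}\ge f(0)/(\beta-a)$. Thus we cover all nonincreasing rules, all nondecreasing concave rules, and all positive regularly varying rules of index less than one.

The answer involves two sequences. Let $\theta>\lambda$ be the maximizer of $-\psi(\beta)/\beta$, let $\gamma$ be the maximum, and set
\[
c_*=\frac1{\lambda\gamma},\qquad \nu=\frac{3\lambda}{2\theta},\qquad N_j=e^{j/c_*}(1+j)^\nu .
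\]
Next, with $\phi^{(k)}$ denoting the $k$-th iterate of $\phi$, set
\[
w_d=\frac{f(0)\cdots f(d-1)}{d!},\qquad \phi(z)=\sum_{d\ge0}w_dz^d,\qquad A_k=\ln\phi^{(k)}(z_*)\in[1,\infty],
\]
where $z_*=e+2/w_2$. Informally, $j$ levels typically hold $N_j$ vertices, while $k$ levels can be made to hold $A_k$ vertices at a bounded cost per vertex. For integers $n\ge1$ and $h\ge0$ define
\begin{equation}\label{eq:def}
\kappa=\min\{0\le k\le h: A_kN_{h-k}\ge n\},\qquad \ell=h-\kappa,\qquad m=\frac n{N_\ell},
\end{equation}
with $\kappa=h$ if the set is empty.

\begin{theorem}\label{thm:lower}
There is $C=C(f)$ such that for all $n$ and $h$ with $\ell\ge C$,
\[
C^{-1}e^{-Cm}\le\P(H_n\le h)\le Ce^{-m/C}.
\]
The upper bound holds for all $n$ and $h$.
\end{theorem}

So the only pairs $(n,h)$ left out are those for which the probability is exponentially small in $n$. Let $\ln^*n$ be the number of logarithms needed to bring $n$ below $1$. Call $f$ \emph{polynomial sublinear} if $C^{-1}(k+1)^{-C}\le f(k)\le C(k+1)^{1-\delta}$ for some $C$ and some $\delta\in(0,1]$.

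\begin{corollary}\label{cor:rates}
Fix $0<\alpha<1$ and put $\Theta_n=n^{1-\alpha}(\ln n)^{-\nu}$. As $n\to\infty$,
\[
-\ln\P(H_n\le\alpha c_*\ln n)\asymp
\begin{cases}
\Theta_n&\text{if } f(k)\asymp k+1,\\
\Theta_n\,e^{(\ln^*n)/c_*}&\text{if $f$ is polynomial sublinear},\\
\Theta_n\,(\ln n)^{1/(c_*\ln(1+1/b))}&\text{if $-\ln f(k)\asymp k^b$ for large $k$, }b>0,\\
\Theta_n^{1/(1-\alpha_0)}&\text{if $f$ first vanishes at $D$, and }\alpha>\alpha_0,
\end{cases}
\]
where $\alpha_0=1/(c_*\ln D)$. In particular, $\omega_\alpha(n)\asymp\exp(e^{-1}\ln^*n)$.
\end{corollary}

We turn to the conditional law $\Q_n=\P(\,\cdot\mid H_n\le h)$. Under it, the tree puts about $m$ vertices near level $\kappa$, and its profile is that of $m$ typical trees of size $n/m$ planted there. Define
\[
\mathsf g_N(j)=\frac1{\sqrt{2\pi\mathsf v\ln N}}\exp\Big(-\frac{(j-\mathsf c\ln N)^2}{2\mathsf v\ln N}\Big),\qquad
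\mathsf c=\frac1{\lambda|\psi'(\lambda)|},\quad \mathsf v=\frac{\psi''(\lambda)}{\lambda|\psi'(\lambda)|^3}.
\]

\begin{theorem}\label{thm:shape}
Let $h=h_n$ be such that $\ell\to\infty$ and $m/\ln n\to\infty$. For large $n$, each of the following events has $\Q_n$-probability at least $1-e^{-m/2}$.
\begin{enumerate}[(i)]
\item \emph{Flat core.} Given $M\ge1\ge\eps>0$ and a suitable $L=L(M,\eps)$, all but $\eps m$ of the first $\lceil Mm\rceil$ vertices have depth in $[\kappa-L,\kappa+L]$.
\item \emph{Level sizes.} Given a compact interval $\B\subset(a,\theta)$ and a suitable $C=C(\B)$,
\[
C^{-1}\le\frac{X_{\kappa+j}(n)}{m\,j^{-1/2}(n/m)^{\beta/\lambda}e^{j\psi(\beta)}}\le C
\]
for all integers $j$ and all $\beta\in\B$ related by $\lambda j|\psi'(\beta)|=\ln(n/m)$.
\item \emph{Local limit.} Given $\eps>0$,
\[
\max_{0\le k\le h}\big|X_k(n)-n\,\mathsf g_{n/m}(k-\kappa)\big|\le\frac{\eps n}{\sqrt{\ln(n/m)}} .
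\]
\end{enumerate}
\end{theorem}

The hypotheses hold for $h=\lfloor\alpha c_*\ln n\rfloor$ in all four cases of Corollary \ref{cor:rates}. In the second case, the first level alone is nearly as large as the core.

\begin{theorem}\label{thm:root}
Let $f$ be polynomial sublinear, $0<\alpha<1$ and $h=\lfloor\alpha c_*\ln n\rfloor$. Then $\ln X_1(n)/\ln n\to1-\alpha$ in $\Q_n$-probability.
\end{theorem}

The upper tail is easier, and it is polynomial for every rule.

\begin{theorem}\label{thm:upper}
For $\zeta>c_*$ we have $\P(H_n\ge\zeta\ln n)=n^{-J(\zeta)+o(1)}$, where
\[
J(\zeta)=\sup_{\beta>a}\{-\zeta\psi(\beta)-\beta/\lambda\}\in(0,\infty).
\]
\end{theorem}

\begin{remark}
For the RRT, $\psi(\beta)=-\ln\beta$ and $\phi(z)=e^z$. Condition on $H_n\le\alpha e\ln n$, and write $t=\ln(n/m)\sim\alpha\ln n$. Then $\kappa=\ln^*n+O(1)$, the root has degree $n^{1-\alpha+o(1)}$, and
\[
X_{\kappa+j}(n)\asymp m\,\frac{t^j}{j!}\quad\text{for }\eps t\le j\le(e-\eps)t,\qquad \max_kX_k(n)\sim\frac n{\sqrt{2\pi\alpha\ln n}} .
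\]
The depth of a uniform vertex is asymptotically normal with mean $\kappa+t$ and variance $t$. Thus lowering the height by the factor $\alpha$ lowers the typical depth by the same factor.
\end{remark}

\subsection{Related work, comments, and questions}
The typical height is known up to $O(1)$ for binary search trees \cite{Ree03}, the RRT \cite{ABF13}, affine rules \cite{PS22} and a large class of split trees \cite{Zha26}. Exponential tail bounds around it appear in \cite{Drm09,ABF13,Zha26}. For general rules see \cite{RTV07}, and \cite{Mon26} for the constants $c_*$ and $\mathsf c$. Conditions like (A2) are used in \cite{BB21}. Unconditioned profiles are treated in \cite{DH06,KMS17}. We know of no earlier lower large deviation asymptotics of the height for a nonconstant rule, and of no earlier description of the conditioned tree for any rule. Similar questions have been studied for branching random walks at a fixed generation \cite{CH20}, for branching Brownian motion \cite{CHM20}, and for plane trees \cite{ABCMU25}.

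The strategy of building a flat initial tree and then letting many subtrees grow is taken from \cite{CM26}. There the initial tree has fixed height, and the subtrees are controlled by a P\'olya urn, which is unavailable for nonlinear rules. We use two other ingredients. First, the law of $\T_r$ agrees up to a factor $e^{O(r)}$ with a family of increasing trees in the sense of \cite{BFS92}. This precision suffices to locate the optimal height of the initial tree up to $O(1)$. Second, the continuous-time embedding concentrates exponentially once it is started from that initial tree. The main tool for Theorem \ref{thm:shape} is an exponential moment bound for linear statistics of the profile on $\{H_n\le h\}$ (Proposition \ref{prop:master}).

Our bounds lose constant factors, and Theorem \ref{thm:shape}(ii) stays away from the levels $\kappa$ and $h$. We do not settle the following.

\begin{question}[The Last Levels]
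Is $X_h(n)$ of order $m$ under $\Q_n$? Do the ratios $X_{h-j}(n)/X_h(n)$ converge for fixed $j$?
\end{question}

\subsection{Notation and basic estimates}
Constants $c,C>0$ may change from line to line and never depend on $n$ or $h$. Call a vertex \emph{thin} if its degree is at most $1$. At least half the vertices of any finite forest are thin. Together with (A1), this gives
\begin{equation}\label{eq:rate}
cr\le\Lambda(\T_r)\le Cr,\qquad\text{where }\Lambda(\T_r)=\sum_{v\in\T_r}f(d_v).
\end{equation}

Let $\sT(t)$ be the tree in which each vertex $v$ gives birth at rate $f(d_v)$. Denote its size, height and profile by $\sZ(t)$, $\sH(t)$ and $\sX_j(t)$, and the birth time of $v$ by $\sigma(v)$. We realize $\T_r=\sT(\tau_r)$, where $\tau_r$ is the time at which $\sZ$ reaches $r$. For a functional $\Psi\ge0$,
\begin{equation}\label{eq:occ}
\int_0^\infty\E[\Psi(\sT(t));\sZ(t)=r]\dif t=\E\Big[\frac{\Psi(\T_r)}{\Lambda(\T_r)}\Big]\asymp\frac{\E\Psi(\T_r)}r .
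\end{equation}
Also, by \eqref{eq:rate} and Markov's inequality,
\begin{equation}\label{eq:tau}
\P\big(\tau_r\le C\ln r\mid(\T_i)_{i\ge1}\big)\ge1/2 .
\end{equation}

Under $\P_d$ the root behaves as if it already had $d$ children, which are not counted in the tree. Given $\T_r$, the growth after $\tau_r$ consists of independent \emph{residual trees}, one at each $v\in\T_r$, with laws $\P_{d_v}$. Let $\sigma_1<\sigma_2<\cdots$ be the birth times of the root's children, let $\xi(t)$ count those up to time $t$, and let $R_\beta=\sum_ie^{-\beta\sigma_i}$. Under $\P=\P_0$ these times have an intensity measure $\mu$, and $\int e^{-\beta s}\mu(\dif s)=\E R_\beta=e^{\psi(\beta)}$. Put
\[
b_j=\lambda^{-1}\ln N_j=\gamma j+\tfrac3{2\theta}\ln(1+j).
\]
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:basic}
Fix $\beta_0>a$. There are $\eps_0,c,C>0$ such that for all $d,j,t\ge0$:
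\begin{enumerate}[(i)]
\item $\E_de^{\eps R_\beta}\le e^{C\eps(d+1)}$ for $\beta\ge\beta_0$ and $0\le\eps\le\eps_0$.
\item $\E_d\exp(\eps_0e^{-\lambda t}\sZ(t))\le e^{C(d+1)}$, and $\P_d(\sZ(t)\ge ce^{\lambda t})\ge c$ if $d\le1$. Moreover, $e^{-\lambda t}\E\sZ(t)\to\mathsf c$.
\item $\P(\sH(t)\ge j)\le Ce^{\lambda(t-b_j)}$, and $\P_d(\sH(b_j+t)\le j)\le Ce^{-ct}$ if $d\le1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:iter}
\begin{enumerate}[(i)]
\item If $D\ge2$ and $w_D>0$, then $A_{k+j}\ge c_DD^jA_k$ for all $k,j\ge0$.
\item For each $K\ge1$ there is $L$ such that any nonnegative sequence with $y_0\le K$ and $y_{k+1}\le K\phi(Ky_k)$ satisfies $y_k\le\exp(A_{k+L})$.
\item If $y_0$ is large enough and $y_k\ge2^{-k-1}\phi(y_{k-1}/2)$ for $k\ge1$, then $y_k\ge\exp(A_k)$.
\end{enumerate}
\end{lemma}

Part (i) of Lemma \ref{lem:basic} and the bound $e^Y\le1+Y+Y^2e^{|Y|}$ show that, for small $y$,
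\begin{equation}\label{eq:taylor}
|Y|\le yR_\beta\quad\Longrightarrow\quad\E e^Y\le\exp(\E Y+Cy^2).
\end{equation}
Applying part (ii) to the residual trees gives
\begin{equation}\label{eq:growth}
\P(\sZ(\tau_r+t)>n\mid\T_r)\le\exp(Cr-\eps_0ne^{-\lambda t}).
\end{equation}

On $(a,\infty)$ the function $\psi$ is finite, smooth, decreasing and strictly convex, and $\psi(\beta)\ge-\ln(1+\beta/f(0))$. Hence $\theta$ exists and is unique, $\gamma=-\psi'(\theta)$, and $\psi'(\infty)=0$. The function $\psi-\beta\psi'$ is positive for $\beta<\theta$ and negative for $\beta>\theta$, so $-\psi(\beta)/\beta$ increases strictly on $(a,\theta]$. With $q=e^{1/c_*}$,
\begin{equation}\label{eq:N}
q^j\le N_{i+j}/N_i\le q^j(1+j)^\nu .
\end{equation}
We fix an integer $D>q$ with $w_D>0$. This is clearly possible if $f>0$. If $f$ first vanishes at $D$, then $\psi(0+)=\ln D$, and convexity gives $\lambda^{-1}\ln D>-\psi'(\lambda)>\gamma$, that is, $D>q$.

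Finally, on $\{\xi(u)=d\}$ the vector $(\sigma_1,\dots,\sigma_d)$ has density $d!\,w_d\exp(-\int_0^uf(\xi(s))\dif s)$. The exponential lies between $e^{-u\max_{i\le d}f(i)}$ and $e^{-f(0)(\sigma_1\wedge u)}$. So for symmetric $\Psi\ge0$ and $\Psi_u=\Psi(u-\sigma_1,\dots,u-\sigma_d)\ind{\xi(u)=d}$,
\begin{align}
\int_0^\infty\E\Psi_u\dif u&\le\frac{w_d}{f(0)}\int_{[0,\infty)^d}\Psi,\label{eq:D1}\\
\E\Psi_u&\ge w_d\,e^{-u\max_{i\le d}f(i)}\int_{[0,u]^d}\Psi.\label{eq:D2}
\end{align}

\section{Lower Large Deviations}

Write $m_k=n/N_{h-k}$ for $0\le k\le h$, so that $m=m_\kappa$. We deduce Theorem \ref{thm:lower} from two estimates in which $k$ is a free parameter.

\begin{proposition}\label{prop:low}
There is $C$ such that $A_k\ge C(1+m_k)$ implies $\P(H_n\le h)\ge e^{-C(1+m_k)}$.
\end{proposition}

\begin{proposition}\label{prop:up}
There are $C$ and $L_0$ such that $\P(H_n\le h)\le Ce^{-m_k/C}$ whenever $k=0$ or $m_k\ge CA_{k+L_0}$.
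\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:def}, $A_\kappa\ge m$ if $\ell\ge1$, and $A_{\kappa-1}\le m$ if $\kappa\ge1$. Lemma \ref{lem:iter}(i) then gives
\begin{equation}\label{eq:A}
A_{\kappa+L}\ge cD^L(1+m)\ \text{ if }\ell\ge1,\qquad A_{\kappa-L}\le CD^{-L}m\ \text{ if }1\le L\le\kappa .
\end{equation}
By \eqref{eq:N}, $m_{\kappa\pm L}$ is within a factor $q^L(1+L)^\nu$ of $m$. Since $D>q$, for a large constant $L$ we may apply Proposition \ref{prop:low} with $k=\kappa+L$, provided $\ell\ge L$. Likewise, Proposition \ref{prop:up} applies with $k=(\kappa-L)_+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Let $h=\lfloor\alpha c_*\ln n\rfloor$. In the first case $\phi$ has a finite radius of convergence, so $A_k=\infty$ eventually. In the second case,
\begin{equation}\label{eq:w}
(cd^{-C})^d\le w_d\le(Cd^{-\delta})^d .
\end{equation}
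Thus $\ln\ln\phi(z)\asymp\ln z$ for large $z$. It follows that $\ln A_{k+1}\asymp A_k$ for large $k$, and $\ln^*A_k=k+O(1)$. In the third case $-\ln w_d\asymp d^{1+b}$, so $A_{k+1}\asymp A_k^{1+1/b}$ and $\ln A_k\asymp(1+1/b)^k$.

In these three cases $\kappa$ lies between the first $k$ with $A_k\ge n^{(1-\alpha)/2}$ and the first $k$ with $A_k\ge n$. Hence, up to $O(1)$, it equals $0$, $\ln^*n$ and $\ln\ln n/\ln(1+1/b)$ respectively. Moreover $m\asymp\Theta_ne^{\kappa/c_*}$.

In the last case $A_k\asymp D^k$, so $m\asymp D^\kappa$ and $D^\kappa N_\ell\asymp n$. This reads $(D/q)^\ell(1+\ell)^{-\nu}\asymp n^{\alpha/\alpha_0-1}$, whence $\ell\asymp\ln n$. Therefore $m\asymp\Theta_nq^\kappa\asymp\Theta_nm^{\alpha_0}$.
\end{proof}

Both propositions use the following comparison. Give an increasing tree $T$ the weight $W(T)=\prod_vd_v!\,w_{d_v}$. Let $r!\,y_{k,r}$ be the total weight of the increasing trees on $r$ vertices with height at most $k$, and let $y_k(z)=\sum_ry_{k,r}z^r$. Decomposing at the root, as in \cite{BFS92,Drm09}, gives
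\begin{equation}\label{eq:gf}
y_0(z)=z,\qquad y_{k+1}(z)=\int_0^z\phi(y_k(s))\dif s .
\end{equation}
The probability that $\T_r=T$ is $W(T)$ divided by the product of the successive values of $\Lambda$. So \eqref{eq:rate} yields
\begin{equation}\label{eq:compare}
C^{-r}y_{k,r}\le\P(H_r\le k)\le C^ry_{k,r}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:low}}
One lemma builds the core and the other extends it.

\begin{lemma}\label{lem:pack}
If $1\le r\le cA_k$, then $\P(H_r\le k)\ge e^{-Cr}$.
\end{lemma}

\begin{lemma}\label{lem:extend}
There is $C_1$ such that $r\ge C_1n/N_j$ implies $\P(H_n\le H_r+j\mid\T_r)\ge e^{-Cr}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:low} admitting Lemmas \ref{lem:pack} and \ref{lem:extend}]
Take $r=\lceil C_1m_k\rceil$ and $j=h-k$, and multiply the two bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pack}]
For small $c$ the case $k=0$ is vacuous. If $f(i)\asymp i+1$, the star gives $y_{1,r}=w_{r-1}/r\ge C^{-r}$, and \eqref{eq:compare} concludes. Otherwise (A1) forces $f(i)=o(i)$, so $\phi$ is entire. We use the following consequence of \eqref{eq:gf}:
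\begin{equation}\label{eq:graft}
y_{j,1+dr}\ge\frac{w_d\,(y_{j-1,r})^d}{1+dr}.
\end{equation}
Fix a large $z_0$ and put $z_j=(1+2^{-j})z_{j-1}$, so that $z_j\le ez_0$. Starting from $r_0=1$, define recursively
\[
u_j=y_{j,r_j}z_j^{r_j},\qquad r_{j+1}=1+d_{j+1}r_j,
\]
where $d_{j+1}$ maximizes $w_du_j^d$ over $d\ge0$. We have $\phi(u/2)\le2\max_dw_du^d$ and $(1+2^{-j})^{r_j}\ge2^{-j}r_j$. Thus \eqref{eq:graft} gives $u_j\ge2^{-j-1}\phi(u_{j-1}/2)$, and Lemma \ref{lem:iter}(iii) gives $u_j\ge e^{A_j}$. In particular $w_2u_j^2>1$, so every $d_j$ is positive. By \eqref{eq:compare} we also have $u_j\le C^{r_j}$, and hence $r_j\ge cA_j$.

Now let $2\le r\le r_k$. Choose $j\le k$ with $r_{j-1}<r\le r_j$, and the least $d$ with $r':=1+dr_{j-1}\ge r$. Then $1\le d\le d_j$ and $r'\le2r$. The number $w_d^{1/d}$ is the geometric mean of $f(i)/(i+1)$ over $i<d$. So (A1) and $w_{d_j}u_{j-1}^{d_j}\ge w_0=1$ imply
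\[
w_d^{1/d}\ge c\,w_{d_j}^{1/d_j}\ge c/u_{j-1}.
\]
By \eqref{eq:graft}, $y_{j,r'}\ge c^d(ez_0)^{-r'}/r'\ge e^{-Cr}$. Since $\P(H_r\le k)\ge\P(H_{r'}\le j)$, the lemma follows from \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
Let $t=(b_j-L)_+$ with $L$ a large constant, and let $p(s)=\P(\sH(s)\ge j)$. If $t>0$, then $p\le1/2$ on $[0,t]$. Jensen's inequality and Lemma \ref{lem:basic}(i),(iii) give
\[
\P_d(\sH(t)\le j)=\E_d\prod_{\sigma_i\le t}(1-p(t-\sigma_i))\ge\exp\big(-Ce^{-\lambda L}(d+1)\big).
\]
This bound is trivial if $t=0$. For large $L$, combining it with Lemma \ref{lem:basic}(ii) shows that $\P_d(\sH(t)\le j,\ \sZ(t)\ge cN_j)\ge c$ for $d\le1$.

Since $\sum_v(d_v+1)\le2r$, the following has conditional probability at least $e^{-Cr}$: after time $t$, all residual trees have height at most $j$, and those at thin vertices have size at least $cN_j$. On this event $\sH(\tau_r+t)\le H_r+j$ and $\sZ(\tau_r+t)\ge crN_j/2\ge n$.
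\end{proof}

\subsection{Proof of Proposition \ref{prop:up}}
We show that it is costly for the early vertices to be shallow, and that on $\{H_n\le h\}$ it is also costly for them to be deep.

\begin{lemma}\label{lem:shallow}
For each $K\ge1$ there is $L$ such that, if $A_{k+L}\le r\le r'\le Kr$, then
\[
\P(\T_{r'}\text{ has at least $r$ vertices of depth at most }k)\le e^{-Kr}.
\]
\end{lemma}

\begin{lemma}\label{lem:deep}
For each $K\ge1$ there is $c_K>0$ with the following property. Let $r'\le n$ and $0\le k\le h$. If $\T_{r'}$ has at least $r$ vertices of depth greater than $k$, then
\[
\P(H_n\le h\mid\T_{r'})\le e^{-Kr}+\exp(Cr'-c_Km_k).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:up} admitting Lemmas \ref{lem:shallow} and \ref{lem:deep}]
Take $K=2$, $r=\lfloor\eps m_k\rfloor$ and $r'=2r$, where $\eps\le1/2$ is so small that $Cr'\le c_2m_k/2$. We may assume $r\ge2$, as otherwise $m_k$ is bounded. Except with probability $e^{-2r}$, the tree $\T_{2r}$ has at least $r$ vertices of depth greater than $k$. This is trivial if $k=0$, and otherwise follows from Lemma \ref{lem:shallow}. Lemma \ref{lem:deep} now gives $\P(H_n\le h)\le2e^{-2r}+e^{-c_2m_k/2}$.
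\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shallow}]
The first $r$ vertices of depth at most $k$ have labels $1=j_1<\dots<j_r\le r'$ and form an increasing tree $T$ of height at most $k$. When one of them arrives, all earlier children of its parent belong to $T$. By \eqref{eq:rate}, given labels and a given $T$ therefore occur with probability at most
\[
\frac{W(T)}{\prod_{i=2}^rc(j_i-1)}\le\frac{C^rW(T)}{r!}.
\]
Summing, we bound the probability in the lemma by $2^{Kr}C^ry_{k,r}\le(2^KC/z)^ry_k(z)$ for any $z>0$. Choose $z=2^KCe^{K+1}$. Since $y_{i+1}(z)\le z\phi(y_i(z))$, Lemma \ref{lem:iter}(ii) gives $y_k(z)\le\exp(A_{k+L})\le e^r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:deep}]
By Lemma \ref{lem:basic}(iii), choose $t=b_{h-k}+L_K$ such that $\P_d(\sH(t)\le h-k)\le e^{-2K}$ for $d\le1$. The vertices of depth greater than $k$ form a forest, so at least $r/2$ of them are thin. Hence $\P(\sH(\tau_{r'}+t)\le h\mid\T_{r'})\le e^{-Kr}$. If instead $\sH(\tau_{r'}+t)>h\ge H_n$, then $\sZ(\tau_{r'}+t)>n$, and \eqref{eq:growth} applies.
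\end{proof}

\section{Conditional Structure}

In this section $\ell\to\infty$ and $m/\ln n\to\infty$. By \eqref{eq:def} and Lemma \ref{lem:iter}(i), $h\le C\ln n$. By Theorem \ref{thm:lower}, for large $n$,
\begin{equation}\label{eq:C0}
\P(H_n\le h)\ge e^{-C_0m}.
\end{equation}
Fix a compact interval $\B\subset(a,\theta)$. Since $-\psi(\beta)/\beta$ increases strictly on $(a,\theta]$, we can choose $p\in(1,2]$ and $\eta>0$ such that
\begin{equation}\label{eq:eta}
\psi(\beta)+\gamma\beta\ge2\eta,\qquad\psi(p\beta)-p\psi(\beta)\le-3\eta\qquad(\beta\in\B).
\end{equation}
Constants may now depend on $\B$. Put $x_j(t)=\E\sX_j(t)=\mu^{*j}[0,t]$, with $x_j(t)=0$ if $j<0$ or $t<0$. The next proposition turns bounds on these unconditioned means into bounds on the conditioned profile.

\begin{proposition}\label{prop:master}
There are $C_1,C_2$ such that the following holds for large $n$. Let $\beta\in\B$ and $\chi:\{0,\dots,h\}\to[-1,1]$. Suppose that for $0\le k\le h$ and $0\le t\le b_\ell+C_1$,
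\begin{equation}\label{eq:hyp}
\Big|\sum_{i=0}^{h-k}\chi(k+i)x_i(t)\Big|\le\exp\big(\beta(t-b_\ell)-(k-\kappa)\psi(\beta)+\eta|k-\kappa|\big).
\end{equation}
Then $\Q_n\big(\sum_k\chi(k)X_k(n)\ge C_2m\big)\le e^{-m}$.
\end{proposition}

We also need some standard facts about the unconditioned profile, which are proved in the appendix.

\begin{lemma}\label{lem:profile}
Uniformly in $\beta\in\B$:
\begin{enumerate}[(i)]
\item $x_j(t)\le C(1+j)^{-1/2}e^{\beta t+j\psi(\beta)}$ for all $j,t\ge0$.
\item If $j$ is large and $|t+j\psi'(\beta)|\le\sqrt j$, then $\P\big(\sX_j(t)\ge cj^{-1/2}e^{\beta t+j\psi(\beta)}\big)\ge c$.
\item $\sup_{j\in\mathbb Z}|x_j(t)/\E\sZ(t)-\mathsf g_{e^{\lambda t}}(j)|=o(t^{-1/2})$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:shape} admitting Proposition \ref{prop:master}]
Since $h\le C\ln n$, it suffices to treat each level separately with failure probability $O(e^{-m})$.

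\emph{Part (i).} Put $r=\lceil\eps m/2\rceil$ and $r'=\lceil Mm\rceil$. Choose a constant $K$ with $r'\le Kr$ and $Kr\ge(C_0+1)m$, and then a large $L$. By \eqref{eq:A} and Lemma \ref{lem:shallow}, the probability that $\T_{r'}$ has $r$ vertices of depth at most $\kappa-L$ is at most $e^{-Kr}$. By Lemma \ref{lem:deep}, the probability that it has $r$ vertices of depth greater than $\kappa+L$ and that $H_n\le h$ is at most $e^{-Kr}+\exp(Cr'-c_Kq^Lm)$. Now use \eqref{eq:C0}.

\emph{Part (ii), upper bound.} Here $b_\ell=-j\psi'(\beta)$, so $c\ell\le j\le\ell$ for large $n$. Put
\[
\bar x=j^{-1/2}e^{\beta b_\ell+j\psi(\beta)}=j^{-1/2}e^{j(\psi(\beta)-\beta\psi'(\beta))}\ge1 .
\]
We have $j/(1+j-i)\le1+|i|$ for $i\le j$. Thus Lemma \ref{lem:profile}(i) shows that $\chi=(c/\bar x)\mathbf 1_{\{\kappa+j\}}$ satisfies \eqref{eq:hyp} for small $c$. Proposition \ref{prop:master} gives $X_{\kappa+j}(n)\le Cm\bar x$.

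\emph{Part (ii), lower bound.} Apply (i) with $\eps=1$ and a constant $M\ge4$. On the resulting event, $\T_{r'}$ has at least $r'/4$ thin vertices at depth within $L$ of $\kappa$. Let $t=b_\ell-L'$. By \eqref{eq:growth}, for a large constant $L'$ we have $\sZ(\tau_{r'}+t+1)\le n$ except with probability $e^{-(C_0+1)m}$.

Call one of these thin vertices $v$ successful if its next child arrives within time $1$ and, at age $t$, has at least $c'\bar x$ descendants at depth $\kappa+j$ in the whole tree. Their generation relative to the child is $j+O(1)$. By Lemma \ref{lem:profile}(ii), for a suitable $c'=c'(L,L')$ and large $n$, each $v$ succeeds independently with probability at least $c_0$, where $c_0$ does not depend on $M$. By Chernoff's bound, at least $c_0r'/8$ succeed, except with probability $e^{-c_0r'/32}$. Choosing $M\ge32(C_0+1)/c_0$ and using \eqref{eq:C0} gives $X_{\kappa+j}(n)\ge cm\bar x$.

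\emph{Part (iii).} Let $\B$ be a neighbourhood of $\lambda$, and fix $\beta\in\B$ with $\beta<\lambda$ and $\psi(\beta)\le\eta/2$. For a constant $K$ and $-\kappa\le j\le\ell$, take
\[
\chi(k)=\pm\frac{K\sqrt\ell}{N_\ell}\big(\ind{k=\kappa+j}-\mathsf g_{N_\ell}(j)\big).
\]
Then $|\chi|\le1$ for large $n$. The right side of \eqref{eq:hyp} is at least $e^{\beta(t-b_\ell)+\eta|k-\kappa|/2}$, and the left side equals
\begin{equation}\label{eq:left}
\frac{K\sqrt\ell}{N_\ell}\Big|x_{\kappa+j-k}(t)-\mathsf g_{N_\ell}(j)\sum_{i\le h-k}x_i(t)\Big| .
\end{equation}
Lemma \ref{lem:profile}(iii) gives $x_i(t)\le Ce^{\lambda t}(1+t)^{-1/2}$. So \eqref{eq:left} is at most $CK(1+|t-b_\ell|)^{1/2}e^{\lambda(t-b_\ell)}$. Since $\beta<\lambda$, this proves \eqref{eq:hyp} unless $|t-b_\ell|+|k-\kappa|\le L(K)$.

In the remaining window, $\sum_{i>h-k}x_i(t)\le\sum_{i>h-k}e^{\theta(t-\gamma i)}=O(\ell^{3/2})$. Also, bounded changes of $j$ and $\ln N_\ell$ change $\mathsf g_{N_\ell}(j)$ by $o(\ell^{-1/2})$. Hence Lemma \ref{lem:profile}(iii) shows that \eqref{eq:left} tends to zero there, uniformly in $j$. Thus \eqref{eq:hyp} holds for large $n$, and Proposition \ref{prop:master} gives
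\[
|X_{\kappa+j}(n)-n\,\mathsf g_{N_\ell}(j)|\le\frac{C_2n}{K\sqrt\ell}.
\]
As $K$ is arbitrary and $N_\ell=n/m$, this proves (iii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:master}}
We call a vertex \emph{old} if its age exceeds a threshold depending on its depth. We first bound the exponential moment with a penalty for each old vertex, and then show that the height constraint pays for the penalties.

Let $k_0=(\kappa-L)_+$, with $L$ to be chosen in Step 4. The constants in Steps 1--3 do not depend on $L$. Choose $L_0\ge0$ such that $\P(\sH(b_j+L_0)\le j)\le1/e$ for all $j$, and $L_1\ge0$ such that $\beta L_1\ge\psi(\beta)+\eta$ on $\B$. The threshold at depth $k$ is
\[
t_k=b_{h-k}+L_0\quad(k_0\le k\le h),\qquad t_k=t_{k_0}-L_1(k_0-k)\quad(0\le k<k_0).
\]
Then $t_k\le t_{k_0}$ and $t_k\le t_{k+1}+C$. Define
\[
U_k(t)=\exp\big(\beta(t-t_{k_0})-(k-k_0)\psi(\beta)+\eta|k-k_0|\big),\qquad\rho_k=e^{-\eta(k-k_0)_+}.
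\]
Using \eqref{eq:eta} and $b_{j+1}-b_j\ge\gamma$, we get
\begin{equation}\label{eq:U}
U_k(t_k)\le\rho_k,\qquad\int_0^\infty U_{k+1}(t-s)^p\mu(\dif s)\le e^{-\eta}U_k(t)^p .
\end{equation}
For a function $g$ on $\{0,\dots,h\}$ and $t\ge0$, set
\[
F_k(t)=\sum_vg(k+|v|),\qquad S_k(t)=\sum_v\rho_{k+|v|}\ind{t-\sigma(v)>t_{k+|v|}},\qquad u_k(t)=\E F_k(t),
\]
where the sums run over $v\in\sT(t)$ with $|v|\le h-k$. Thus $\sT(t)$ plays the role of the subtree of a vertex of depth $k$ and age $t$. Assume that
\begin{equation}\label{eq:g}
|g|\le\eps,\qquad|u_k(t)|\le\eps U_k(t)\quad\text{for }0\le k\le h,\ 0\le t\le t_{k_0}.
\end{equation}

\step{1} We claim that, for $K$ large and then $\eps$ small,
\begin{equation}\label{eq:step1}
\ln\E e^{F_k(t)-K\eps S_k(t)}\le\Phi_k(t):=
\begin{cases}u_k(t)+\eps U_k(t)^p,&t\le t_k,\\-K\eps\rho_k/2,&t>t_k.\end{cases}
\end{equation}
Note that $|g(k)|\le\eps\rho_k$. For $k>k_0$ this follows from $g(k)=u_k(0)$ and \eqref{eq:U}. So \eqref{eq:step1} holds for $k=h$. If it holds for $k+1$, the branching property bounds the left side at $k$ by
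\begin{equation}\label{eq:branch}
g(k)-K\eps\rho_k\ind{t>t_k}+\ln\E\exp\sum_{\sigma_i\le t}\Phi_{k+1}(t-\sigma_i).
\end{equation}

Suppose $t\le t_k$. For $s\le t_k$ we have $U_{k+1}(s)\le C\rho_{k+1}$. Hence, for large $K$, the bound $\Phi_{k+1}\le u_{k+1}+\eps U_{k+1}^p$ holds on all of $[0,t_k]$. Let $Y=\sum_{\sigma_i\le t}(u_{k+1}+\eps U_{k+1}^p)(t-\sigma_i)$. By \eqref{eq:U} and \eqref{eq:g},
\[
\E Y\le u_k(t)-g(k)+\eps e^{-\eta}U_k(t)^p,\qquad|Y|\le C\eps U_k(t)R_\beta .
\]
By \eqref{eq:taylor}, the quantity \eqref{eq:branch} is at most $u_k(t)+\eps e^{-\eta}U_k(t)^p+C\eps^2U_k(t)^2$. Since $U_k(t)\le1$ and $p\le2$, this is at most $\Phi_k(t)$ for small $\eps$.

Suppose $t>t_k$, and let $s=(t-t_{k+1})_+$. Each of the $d$ children born before $s\wedge t$ contributes $-K\eps\rho_{k+1}/2$ to the sum in \eqref{eq:branch}. A child born at $\sigma_i\in[s,t]$ contributes at most $2\eps\rho_{k+1}e^{-\beta(\sigma_i-s)}$. By the Markov property and Lemma \ref{lem:basic}(i), these later children give a factor at most $e^{C\eps\rho_{k+1}(d+1)}$. For large $K$, therefore, \eqref{eq:branch} is at most $(1-K+C)\eps\rho_k\le\Phi_k(t)$. This proves \eqref{eq:step1}.

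\step{2} Put $P_k(t)=\P(\sH(t)\le h-k)$ and $\Gamma_k(t)=\E[e^{K\eps S_k(t)};\sH(t)\le h-k]$. For $k\ge k_0$ let $\vartheta_k=1-K\eps\sum_{i=k}^h\rho_i$. We take $\eps$ so small that $\vartheta_k\ge1/2$, and claim that
\begin{equation}\label{eq:step2}
\Gamma_k(t)\le P_k(t)^{\vartheta_k}\qquad(k\ge k_0).
\end{equation}
By the choice of $L_0$, the factor $e^{K\eps\rho_k\ind{t>t_k}}$ of the root is at most $P_k(t)^{-K\eps\rho_k}$. This settles $k=h$. The induction step follows from Jensen's inequality:
\[
\Gamma_k(t)\le P_k(t)^{-K\eps\rho_k}\,\E\Big[\Big(\prod_{\sigma_i\le t}P_{k+1}(t-\sigma_i)\Big)^{\vartheta_{k+1}}\Big]\le P_k(t)^{\vartheta_k}.
\]
For $k<k_0$ we have $t_k\le t_{k+1}$. So a second backward induction gives $\Gamma_k(t)\le1$ for $t\le t_k$.

\step{3} Let $G_k(t)=\E[e^{F_k(t)/2};\sH(t)\le h-k]$. The Cauchy--Schwarz inequality and Steps 1 and 2 give
\begin{equation}\label{eq:G}
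G_k(t)\le e^{\eps U_k(t)}\quad(t\le t_k),\qquad G_{k_0}(t)\le P_{k_0}(t)^{1/4}\quad(t>t_{k_0}).
\end{equation}
Put $I_k=\int_{t_k\vee0}^\infty G_k(t)\dif t$. By Lemma \ref{lem:basic}(iii), $I_{k_0}\le C$.

Let $k<k_0$, $t'=t_{k+1}\vee0$ and $u=(t-t')_+$. We bound the factors of the children born after time $u$ by \eqref{eq:G} and Lemma \ref{lem:basic}(i), as in Step 1. This gives
\[
G_k(t)\le\E\Big[C^{1+\xi(u)}\prod_{\sigma_i\le u}G_{k+1}(t'+u-\sigma_i)\Big].
\]
Integrating with \eqref{eq:D1} yields $I_k\le CL_1+C\phi(CI_{k+1})\le C'\phi(C'I_{k+1})$. By Lemma \ref{lem:iter}(ii), $I_0\le\exp(A_{k_0+L_2})$ for a constant $L_2$.

\step{4} Take $L=L_2+1$. If $k_0\ge1$, then $I_0\le\exp(A_{\kappa-1})\le e^m$. If $k_0=0$, then $I_0\le C$. Choose $C_1$ so that $t_{k_0}\le b_\ell+C_1$. Since $b_\ell\le C\ln n$, the bounds \eqref{eq:G} and \eqref{eq:occ} give
\[
\E\Big[\exp\Big(\frac12\sum_kg(k)X_k(n)\Big);H_n\le h\Big]\le Cn\int_0^\infty G_0(t)\dif t\le Cn(\ln n+e^m)\le e^{2m}.
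\]
The right side of \eqref{eq:hyp} is at most $CU_k(t)$, so $g=c\chi$ satisfies \eqref{eq:g} for a small constant $c$. Markov's inequality and \eqref{eq:C0} finish the proof.\qed

\subsection{Proof of Theorem \ref{thm:root}}
Fix $0<\eps<(1-\alpha)/4$. Summing over the arrival times of the first $d$ children of the root and using \eqref{eq:rate}, we get $\P(X_1(n)\ge d)\le w_d(C\ln n)^d$. For $d=\lceil n^{1-\alpha+\eps}\rceil$ this is at most $e^{-d}$ by \eqref{eq:w}. As $m=n^{1-\alpha+o(1)}$, the upper bound follows from \eqref{eq:C0}.

The lower bound needs more precision than Theorem \ref{thm:lower} offers. We compare two probabilities directly, so that their leading terms cancel. For a set $\mathcal E$ of finite rooted trees, put
\[
\varpi(\mathcal E)=\int_0^\infty\E[e^{s\sZ(t)};\sT(t)\in\mathcal E]\dif t .
\]
If all trees in $\mathcal E$ have at most $n$ vertices, then restricting the integral to $[0,t_*]$, with $t_*=C\ln n$, loses at most a constant factor. This follows from \eqref{eq:tau}, because given the jump chain the holding times are independent exponentials with rates at least $c$.

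Let $\mathcal A$ be the set of trees with at most $n$ vertices and height at most $h-1$. Let $\mathcal A_r$ consist of those with exactly $r$ vertices. Fix a large constant $B\ge2$. At $s=0$ we have $\varpi(\mathcal A)\le C\ln n$, so we may choose $s>0$ such that $\varpi(\mathcal A)=n^B$. Theorem \ref{thm:lower} gives $\P(H_{r_0}\le h-1)\ge c$ for $r_0=\lfloor N_{h-1}\rfloor$. By \eqref{eq:occ}, $ce^{sr_0}/r_0\le n^B$, and so
\begin{equation}\label{eq:s}
s\le n^{-\alpha+o(1)}.
\end{equation}
Pick $r\le n$ with $\varpi(\mathcal A_r)\ge n^{B-1}$. By a \emph{branch} we mean the subtree of a child of the root.

\step{1} Let $\Delta=e^{\sqrt{\ln n}}$. We show that the trees in $\mathcal A$ having a vertex of degree at least $\Delta$ have total $\varpi$-weight at most $1$.

Put $d_0=\lceil(\ln n)^{1/\delta}\rceil$. Let $\mathcal S$ be the set of trees with at most $(n-1)/d_0$ vertices and height at most $h-2$. A tree with exactly $d_0$ branches, all in $\mathcal S$, belongs to $\mathcal A$. Integrating \eqref{eq:D2} over $[t_*,t_*+1]$ gives
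\[
n^B\ge w_{d_0}\exp(-Cd_0^{1-\delta}\ln n)\,(c\,\varpi(\mathcal S))^{d_0}.
\]
Hence $Y:=2+2\varpi(\mathcal S)\le(\ln n)^C$ by \eqref{eq:w}.

The branches of a tree in $\mathcal A$ lie in $\mathcal A$, and at most $d_0$ of them lie outside $\mathcal S$. The $d$-tuples with this property have product weight at most $n^{Bd_0}Y^d$. Let $V_j$ be the weight of the trees in $\mathcal A$ that have a vertex of degree at least $\Delta$ at depth $j$. Then \eqref{eq:D1} and \eqref{eq:w} give
\[
V_0\le Cn^{Bd_0}\sum_{d\ge\Delta}w_dY^d\le Cn^{Bd_0}e^{-\Delta},\qquad V_{j+1}\le Cn^{Bd_0}\phi'(Y)V_j .
\]
Since $\ln\phi'(Y)\le(\ln n)^C$, we obtain $\sum_{j<h}V_j\le\exp((\ln n)^C-\Delta)\le1$.

\step{2} We claim that $r\le n^{\alpha+\eps}$ for large $n$. Otherwise, along a subsequence, the parameters \eqref{eq:def} of the pair $(r,h-1)$ satisfy $\kappa'\le\ln^*n+C$, $\ell'\to\infty$ and $m'\ge n^{\eps/2}$. Apply Theorem \ref{thm:shape}(i) to this pair. Given $H_r\le h-1$, with probability at least $1/2$ the tree $\T_r$ has $m'/2$ vertices of depth at most $\ln^*n+C$. As $\Delta^{\ln^*n+C}=n^{o(1)}$, it then has a vertex of degree at least $\Delta$. By \eqref{eq:occ}, such trees have weight at least $c\,\varpi(\mathcal A_r)\ge cn$. This contradicts Step 1.

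\step{3} Let $d=\lceil n/r\rceil\ge n^{1-\alpha-\eps}$. If $\sT(t_*)$ has exactly $d$ branches, all in $\mathcal A_r$, then $H_n\le h$. So \eqref{eq:D2} gives
\[
\P(H_n\le h)\ge w_de^{-Cd\ln n}\big(ce^{-sr}n^{B-1}\big)^d\ge e^{-srd}n^{(B-C)d}.
\]
Here $C$ does not depend on $B$. We fix $B\ge C+1$ and obtain $\P(H_n\le h)\ge e^{-sn-sr+d}$.

On the other hand, for $d_1=n^{1-\alpha-2\eps}$, the bounds \eqref{eq:occ} and \eqref{eq:D1} give
\[
\P(H_n\le h,\ X_1(n)\le d_1)\le Cne^{-sn}\sum_{i\le d_1}w_in^{Bi}\le e^{-sn+Cd_1\ln n}.
\]
By \eqref{eq:s} and Step 2, $sr\le n^{2\eps}$. Therefore $\Q_n(X_1(n)\le d_1)\le\exp(n^{2\eps}+Cd_1\ln n-d)\to0$.\qed

\section{Upper Large Deviations}

We prove Theorem \ref{thm:upper} by a first moment bound and a second moment bound with a barrier, in the spirit of \cite{DFF12,CM26}. Put $h=\lceil\zeta\ln n\rceil$ and $\varsigma=1/(\lambda\zeta)<\gamma$. The supremum defining $J(\zeta)$ is attained at the point $\beta>\theta$ where $-\psi'(\beta)=\varsigma$. Thus $\varrho:=e^{\psi(\beta)+\beta\varsigma}<1$ and $\varrho^h\asymp n^{-J(\zeta)}$. Fix a small $\eps>0$.

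\begin{proof}[Proof of the upper bound in Theorem \ref{thm:upper}]
Let $r=\lceil(\ln n)^2\rceil$. By Lemma \ref{lem:basic}(ii), choose $t=\lambda^{-1}\ln n+C$ such that $\P_d(\sZ(t)\ge n)\ge c$ for $d\le1$. Considering the thin vertices of $\T_r$ gives $\P(\tau_n>\tau_r+t)\le e^{-cr}$. By \eqref{eq:tau}, for any $\beta'>\lambda$,
\[
\P(H_r\ge\eps h)\le2\P(\sH(C\ln r)\ge\eps h)\le2r^{C\beta'}e^{\eps h\psi(\beta')}.
\]
Since $\psi(\infty)=-\infty$, both probabilities decay faster than any power of $n$. Outside these two events, $H_n\ge h$ forces some residual tree to reach height $(1-\eps)h$ within time $t$. By the first moment and Lemma \ref{lem:basic}(i), this has probability at most $Cre^{\beta t+(1-\eps)h\psi(\beta)}$. Let $n\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:upper}]
Let $t=\lambda^{-1}\ln(n/(\ln n)^2)$, so that $0\le\varsigma h-t=O(\ln\ln n)$. By \eqref{eq:growth},
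\[
\P(H_n\ge h)\ge\P(\sH(t)\ge h)-Ce^{-\eps_0(\ln n)^2}.
\]
Let $\Sigma$ count the vertices of depth $h$ born by time $t$ whose ancestor at each depth $i\le h$ is born after time $\varsigma i-\eps h$. The law $e^{-\beta s-\psi(\beta)}\mu(\dif s)$ has mean $\varsigma$. A random walk with this step law meets the above constraints with probability tending to $1/2$. Hence $\E\Sigma\ge\frac13e^{-\beta\eps h}\varrho^h$.

For the second moment, group the pairs by their last common ancestor $v$. Since $\E R_\beta^2<\infty$,
\[
\E\Sigma^2\le\varrho^h+C\sum_{i<h}\E\sum_{|v|=i}\ind{\sigma(v)\ge\varsigma i-\eps h}\big(e^{\beta(t-\sigma(v))+(h-i)\psi(\beta)}\big)^2\le Che^{\beta\eps h}\varrho^h .
\]
Here we bounded one factor of the square by $e^{\beta\eps h}\varrho^{h-i}\le e^{\beta\eps h}$. Thus $\P(\sH(t)\ge h)\ge(\E\Sigma)^2/\E\Sigma^2\ge ch^{-1}e^{-3\beta\eps h}\varrho^h$, and $\eps$ is arbitrary.
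\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:basic}, \ref{lem:iter} and \ref{lem:profile}}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) It suffices to take $\beta=\beta_0$. Choose $a'\in(a,\beta)$ and $k_1$ with $f(k)\le a'(k+k_1)$ for all $k$. Choose $K$ and $\eps_0$ with $a'(K+1)e^{(K+1)\eps_0}\le\beta K$. Under $\P_d$, the process
\[
\exp\Big(\eps\sum_{\sigma_i\le t}e^{-\beta\sigma_i}+K\eps e^{-\beta t}(d+\xi(t)+k_1)\Big)
\]
has relative drift
\[
f(d+\xi(t))\big(e^{(K+1)\eps e^{-\beta t}}-1\big)-\beta K\eps e^{-\beta t}(d+\xi(t)+k_1)\le0 .
\]
It is therefore a nonnegative supermartingale, and Fatou's lemma gives (i).

(ii) Let $z(t)=\E\sZ(t)=\sum_j\mu^{*j}[0,t]$. The key renewal theorem for the probability measure $e^{-\lambda s}\mu(\dif s)$ gives $e^{-\lambda t}z(t)\to\mathsf c$. Let $\sZ_k(t)$ count the vertices of depth at most $k$. We show by induction on $k$ that
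\[
\E e^{s\sZ_k(t)}\le\exp\big(sz(t)+K(se^{\lambda t})^2\big)\qquad\text{whenever }0\le y:=se^{\lambda t}\le\eps_0\le1/K .
\]
The case $k=0$ is clear. For the induction step, let $Y=\sum_{\sigma_i\le t}(sz(t-\sigma_i)+Ky^2e^{-2\lambda\sigma_i})$. Then $0\le Y\le CyR_\lambda$ with $C$ independent of $K$, and \eqref{eq:taylor} gives
\[
\E e^{s\sZ_{k+1}(t)}\le e^s\E e^Y\le\exp\big(sz(t)+(Ke^{\psi(2\lambda)}+C)y^2\big).
\]
As $\psi(2\lambda)<0$, a large $K$ closes the induction. Letting $k\to\infty$, applying the bound to the branches and using (i) gives the estimate under $\P_d$. The lower bound for $d=0$ is the Paley--Zygmund inequality. For $d=1$, consider the branch of a child born before time $1$.

(iii) We use \cite[Theorem 1.1]{Aid13}. It concerns a supercritical nonlattice branching random walk $V$, possibly with infinitely many children per particle. With sums taken over the first generation, its hypotheses are that $\E\sum e^{-V}=1$, $\E\sum Ve^{-V}=0$ and $\E\sum V^2e^{-V}<\infty$, and that $X=\sum e^{-V}$ and $\tilde X=\sum V_+e^{-V}$ satisfy $\E[X\ln_+^2X+\tilde X\ln_+\tilde X]<\infty$. If the walk survives almost surely, the theorem implies that $\min_{|v|=j}V(v)-\frac32\ln j$ is tight.

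By (i), these hypotheses hold for $V(v)=\theta(\sigma(v)-\gamma|v|)$. Hence $\min_{|v|=j}\sigma(v)-b_j$ is tight.

Put $p(t)=\P(\sH(t)\ge j)$. Each thin vertex of $\sT(u)$ has a child within time $1$ with probability at least $c$. So for $d\le1$,
\begin{equation}\label{eq:boost}
\P_d(\sH(u+1+t)\le j)\le\E_d\exp(-c\,p(t)\sZ(u)).
\end{equation}
First take $t=b_j+L$ with $p(t)\ge1/2$. As $\sZ$ dominates a Poisson process, the right side of \eqref{eq:boost} is at most $e^{-cu}$. This is the second claim.

Next let $u=b_j-L-1-t$. We may assume $u\ge0$, since otherwise the first claim is trivial. For large $L$, tightness makes the left side of \eqref{eq:boost} with $d=0$ as close to $1$ as we wish. By (ii), this forces $p(t)e^{\lambda u}\le C$, which is the first claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iter}]
Since $\phi(z)\ge w_2z^2\ge2z$ for $z\ge z_*$, we have $A_k\uparrow\infty$. Part (i) then follows from $A_{k+1}\ge DA_k+\ln w_D$. For $z\ge1$, the terms of degree at least two make up at least a fixed fraction $c_0$ of $\phi(z)$. Hence
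\begin{equation}\label{eq:scale}
\phi(uz)\ge c_0u^2\phi(z)\qquad(u,z\ge1).
\end{equation}
In (ii) we may assume that the hypotheses are equalities. Take $u=K^2/c_0$ and $L$ with $e^{A_L}\ge uK^2$. Then \eqref{eq:scale} gives $\exp(A_{k+L})\ge uKy_k$ by induction. In (iii), take $u=32/c_0$ and $y_0\ge uz_*$. Then \eqref{eq:scale} gives $y_k\ge2^ku\exp(A_k)$ by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
The measure $\mu$ has density $\E f(\xi(s))$, and $\xi(s)\le e^{\beta s}R_\beta$. So the laws $e^{-\beta s-\psi(\beta)}\mu(\dif s)$, $\beta\in\B$, have uniformly bounded densities and third moments. Their variances $\psi''(\beta)$ are bounded below. For such a family, the density of the standardized sum of $j$ independent steps converges to the standard normal density, uniformly in the point and in the law \cite{She71,BG}. Let $p_j$ be the density of the sum itself. Then, uniformly in $t$ and $\beta$ as $j\to\infty$,
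\begin{equation}\label{eq:llt}
\frac{x_j(t)}{e^{\beta t+j\psi(\beta)}}=\int_0^\infty e^{-\beta y}p_j(t-y)\dif y=\frac{\exp\big(-\frac{(t+j\psi'(\beta))^2}{2j\psi''(\beta)}\big)+o(1)}{\beta\sqrt{2\pi j\psi''(\beta)}} .
\end{equation}
Together with $x_j(t)\le e^{\beta t+j\psi(\beta)}$, this proves (i). Taking $\beta=\lambda$ and using $\E\sZ(t)\sim\mathsf ce^{\lambda t}$ gives (iii) for $|j-\mathsf c\lambda t|\le t^{2/3}$. For the other $j$, the bound $x_j(t)\le e^{\beta t+j\psi(\beta)}$ with $\beta=\lambda\pm t^{-1/2}$ gives $x_j(t)\le Ce^{\lambda t-ct^{1/6}}$.

For (ii) we use the $L^p$ argument of Biggins \cite{Big92}. Write
\[
\sX_j(t)-x_j(t)=\sum_{i<j}\sum_{|v|=i}\Delta_v,\qquad\Delta_v=\sum_{v'\text{ child of }v}x_{j-i-1}(t-\sigma(v'))-x_{j-i}(t-\sigma(v)).
\]
Given the birth times up to generation $i$, the $\Delta_v$ with $|v|=i$ are independent and centred. By (i) and Lemma \ref{lem:basic}(i), their conditional $L^p$ norms are at most $C(j-i)^{-1/2}e^{\beta(t-\sigma(v))+(j-i)\psi(\beta)}$. The inequality $\E|\sum\Delta_v|^p\le2\sum\E|\Delta_v|^p$ of \cite{vBE65}, applied conditionally, and \eqref{eq:eta} give
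\[
\|\sX_j(t)-x_j(t)\|_p\le Ce^{\beta t+j\psi(\beta)}\sum_{i<j}(j-i)^{-1/2}e^{-3\eta i/p}\le Cj^{-1/2}e^{\beta t+j\psi(\beta)} .
\]
In the range of (ii), \eqref{eq:llt} shows that the right side is comparable to $x_j(t)$. H\"older's inequality now yields $\P(\sX_j(t)\ge x_j(t)/2)\ge c$.
\end{proof}

\end{document}
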